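\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Large values and caustics of Whittaker functions]
{Large values and caustics of class one Whittaker functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We show that, along an explicit regular ray of tempered parameters, the class one
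Whittaker function on $SL_n(\R)$ reaches the size $T^{n(n-1)(n-2)/12+m/4}$, where
$m=\lfloor (n-1)/2\rfloor$ and $T$ is the size of the parameter. Up to $T^{-\varepsilon}$
the same holds for a sequence of Hecke--Maass cusp forms of level one. This extends to
all ranks the Pearcey peak found by Brumley and Templier for $n=3$, and shows that the
term linear in $n$ in the upper bound of Felber and T\'oth cannot be removed.
We also prove that every critical point of finite multiplicity occurs, with a versal
unfolding, in the Jacquet integrals on $SL_n(\R)$ and $SO_{2n+1}(\R)$ for large even $n$.
\end{abstract}

\maketitle

\section*{Introduction}

High in the cusp, an automorphic form is governed by the Whittaker functions in its
Fourier expansion. For the class one principal series these functions are known
explicitly. There are the integral of Jacquet \cite{Ja}, the series expansion of
Hashizume \cite{Ha}, and formulas recursive in the rank, due to Stade \cite{St90} and
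Ishii and Stade \cite{ISt} for $SL_n(\R)$ and to Ishii \cite{I} for $SO_{2n+1}(\R)$.
Two uses of such formulas are named in \cite{I}: archimedean $L$-factors and sharp
estimates. This paper is concerned with the second. We ask how large a Whittaker function
can be, and what it looks like where it is large.

Let us recall the case of $SL_2(\R)$. The function $e^{\pi T/2}K_{\ii T}(y)$ oscillates
with amplitude about $T^{-1/2}$ when $y$ is well below $T$, and decays when $y>T$.
Near $y=T$ two stationary points of its integral representation merge. There the function
is approximated by the Airy function, and it gains a factor $T^{1/6}$. In general the set
of $y$ over which stationary points merge is called the \emph{caustic}.

The study of higher rank was begun by Brumley and Templier \cite{BT}. Let $W_\lambda$ be
the Jacquet integral on $SL_n(\R)$ with a tempered parameter $\lambda\in\R^n$, all of
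whose differences $|\lambda_i-\lambda_j|$ are of size $T$. Put
\[
 c(n)=n(n-1)(n-2)/12 .
\]
They identified the stationary points with points of the isospectral manifold of the
Toda lattice (cf.\ \cite{Ko}, \cite{Mo}), and proved $\|W_\lambda\|_\infty\gg T^{c(n)}$.
This is the size given by a nondegenerate stationary point. For $n=3$ and self-dual
$\lambda$ they determined the caustic. It consists of folds and cusps, and at a cusp the
Pearcey function produces an additional factor $T^{1/4}$.
Upper bounds were derived from Stade's recursion by Blomer, Harcos and Maga \cite{BHM}
and recently by Felber and T\'oth \cite{FT}, who obtained
\[
 \|W_\lambda\|_\infty\ll T^{c(n)+(4n-7)/6+\varepsilon}.
\]
For $n\ge4$ the lower bound recorded in \cite{FT} is still $T^{c(n)}$, and the optimal
exponent is expected there to lie strictly between the two.

Our main result (Theorem \ref{main}) is the estimate
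\[
 \|W_\lambda\|_\infty\gg T^{\,c(n)+\frac14\lfloor\frac{n-1}{2}\rfloor}
 \qquad\text{for } \lambda \text{ near }
 \Bigl(2T\cos\frac{(2j-1)\pi}{2n}\Bigr)_{1\le j\le n}
\]
for every $n\ge3$. It proves the lower half of the expectation of Felber and T\'oth.
Together with their bound, it shows that the optimal exponent exceeds $c(n)$ by a
quantity of exact order $n$. The same lower bound, up to $T^{-\varepsilon}$, holds for a
sequence of cusp forms on $GL_n(\Z)$ (Theorem \ref{cusp}).

The peak comes from a single Jacobi matrix, the second difference matrix with a Neumann
condition at one end and a Dirichlet condition at the other. At the corresponding
stationary point the Hessian has corank $\lfloor (n-1)/2\rfloor$. The diagram automorphism
fixes this point and acts by $-1$ on the whole kernel of the Hessian. Hence all cubic
terms disappear, and each degenerate direction contributes at least $T^{1/4}$. For odd
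$n$ the stationary point lies in the orthogonal group of odd degree, and the degenerate
directions are normal to that group.

One may hope to go further by classifying the singularities of the caustic, as was done
in \cite{BT} for $n=3$. Our second result shows that there is no restriction on these
singularities as the rank grows. \emph{Every} germ of a function with a critical point of
finite multiplicity occurs, up to stable equivalence, in the phase of the Jacquet integral
on $SL_n(\R)$ and on $SO_{2n+1}(\R)$ for all large even $n$. It occurs for an open set of
spectral parameters, and the radial variables unfold it versally
(Theorems \ref{univ} and \ref{univSO}). So the Airy and Pearcey functions are followed
by the oscillatory integrals of all these singularities. This is a statement of the type
that Vakil \cite{Va} calls Murphy's law.

We prove no upper bounds, and we do not know whether the exponent in Theorem \ref{main}
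is optimal for large $n$.

Section 1 fixes the notation. In section 2 we describe the stationary points, following
\cite{BT}, and show how to isolate one of them. Section 3 contains the proof of the main
estimate, and section 4 the application to cusp forms. In section 5 we prove the
universality of the caustics.

\section{Preliminaries}

\subsection{Group structures}
Let $G=SL_n(\R)$ and $K=SO(n)$. Let $N$ be the group of upper triangular unipotent
matrices and $A$ the group of positive diagonal matrices in $G$. We put
$d=\dim N=n(n-1)/2$ and $\rho=(\frac{n-1}2,\frac{n-3}2,\dotsc,\frac{1-n}2)$. On $A$ we use
the coordinates $y_j=2\pi a_j/a_{j+1}$, so that
\begin{equation}\label{arho}
 a^{\rho}=\prod_{j=1}^{n-1}(y_j/2\pi)^{j(n-j)/2}.
\end{equation}
The standard inner product is $\la\ ,\ \ra$. We write $\one=(1,\dotsc,1)\in\R^{n-1}$ and
\[
 E^{\pm}=\{v\in\R^{n-1}\mid v_{n-i}=\pm v_i\text{ for all } i\}.
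\]

Each $u\in N$ is uniquely a product $u=b(u)k(u)$, where $b(u)$ is lower triangular with
positive diagonal and $k(u)\in K$. Put
\[
 H(u)=(\log b(u)_{jj})_{1\le j\le n},\qquad \xi(u)=(u_{j,j+1})_{1\le j\le n-1}.
\]
Let $\Delta_j(u)\ge1$ be the $j$-th leading principal minor of $u\,{}^tu$. Then
$\sum_jH_j(u)=0$ and
\[
 e^{-\la\rho,H(u)\ra}=\prod_{j=1}^{n-1}\Delta_j(u)^{-1/2}\le1 .
\]

Put $i'=n+1-i$, and let $w$ be the anti-diagonal matrix with $w_{i,i'}=(-1)^i$. The
involution $\sigma(g)=w\,{}^tg^{-1}w^{-1}$ preserves $N$, $K$ and the lower triangular
matrices. Therefore
\begin{equation}\label{sigma}
 k(\sigma u)=wk(u)w^{-1},\qquad H_i(\sigma u)=-H_{i'}(u),\qquad
 \xi_i(\sigma u)=\xi_{n-i}(u).
\end{equation}
For odd $n$ the fixed group of $\sigma$ is the split special orthogonal group of
degree $n$.

\subsection{Jacquet integral}
Let $a(g)$ be the $A$-part of $g$ in $G=NAK$, and let $w_0\in K$ represent the longest
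element of the Weyl group. The Jacquet integral
\[
 \int_N a(w_0^{-1}ug)^{\nu+\rho}\,e^{-2\pi\ii\la\one,\xi(u)\ra}\,du
\]
converges absolutely when ${\rm Re}\,\nu_1>\dotsb>{\rm Re}\,\nu_n$. It extends to a function
which is entire in $\nu$ and continuous in $(\nu,g)$ (\cite{Ja}).

\begin{defn}
For $\lambda\in\R^n$ with $\sum_j\lambda_j=0$, the \emph{class one Whittaker function}
$W_\lambda$ is the value of the Jacquet integral at $\nu=\ii(\lambda_n,\dotsc,\lambda_1)$.
For any $\lambda\in\R^n$ and $y\in\R^{n-1}$, the \emph{phase} is the function
\[
 F(u;\lambda,y)=\la\lambda,H(u)\ra-\la y,\xi(u)\ra,\qquad u\in N .
\]
We call $\lambda$ \emph{regular} if its entries are distinct.
\end{defn}

This is the normalization of \cite{BT} and \cite{FT}. By Jacquet's functional equation,
$|W_\lambda|$ does not depend on the order of the $\lambda_j$. The phase is unchanged when
a constant is added to all $\lambda_j$.

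For $\varepsilon>0$ put
\begin{equation}\label{Ueps}
 U_{\lambda,\varepsilon}(y)=\int_N e^{-(1+\varepsilon)\la\rho,H(u)\ra}
   e^{\ii F(u;\lambda,y)}\,du .
\end{equation}
The diagonal of $a(w_0^{-1}u)$ is that of $b(u)$ in the reverse order. Hence, by the
substitution $u\to aua^{-1}$, the Jacquet integral at $g=a$ and
$\nu=\ii(\lambda_n,\dotsc,\lambda_1)+\varepsilon\rho$ equals
$a^{\ii\lambda+(1-\varepsilon)\rho}U_{\lambda,\varepsilon}(y)$. It follows that
$U_{\lambda,\varepsilon}$ has a locally uniform limit $U_\lambda$ on $(\R^+)^{n-1}$ as
$\varepsilon\to0$, and
\begin{equation}\label{WU}
 |W_\lambda(a)|=a^{\rho}\,|U_\lambda(y)| .
\end{equation}

At $\varepsilon=0$ the integral (\ref{Ueps}) is not absolutely convergent. We will use the
following substitute. An estimate of this kind for general groups is due to
Beuzart-Plessis \cite{BP}; we include a direct proof.

\begin{lem}\label{conv}
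We have
$\displaystyle\int_N e^{-\la\rho,H(u)\ra}\prod_{j=1}^{n-1}(1+|\xi_j(u)|)^{-1}du<\infty$.
\end{lem}

\begin{proof}
Let $I_n(\kappa)$ be this integral with the additional factor
$\Delta_{n-1}(u)^{\kappa/2}$, and let $I_1(\kappa)=1$. It is enough to show
$I_n(\kappa)\ll I_{n-1}(\delta)$ for $0\le\kappa<\delta<1$.

Write $u=\left(\begin{smallmatrix}u'&x\\0&1\end{smallmatrix}\right)$. Put $z=b(u')^{-1}x$ and
$R_j=(1+z_1^2+\dotsb+z_j^2)^{1/2}$. Then $\Delta_j(u)=\Delta_j(u')R_j^2$ for $j\le n-1$.
In the variables $t_j=z_j/R_{j-1}$ we have $R_j^2=\prod_{l\le j}(1+t_l^2)$ and
\[
 e^{-\la\rho,H(u)\ra}du=e^{-\la\rho,H(u')\ra}du'\prod_{j=1}^{n-1}\frac{dt_j}{(1+t_j^2)^{1/2}}.
\]
Moreover $\Delta_{n-1}(u)=R_{n-1}^2$ and
$\xi_{n-1}(u)=\Delta_{n-2}(u')^{-1/2}R_{n-2}(t_{n-1}-t^*)$, where $t^*$ does not depend on
$t_{n-1}$. We use $(1+|\xi_{n-1}|)^{-1}\le|\xi_{n-1}|^{-\delta}$. The integral
$\int_\R(1+t^2)^{(\kappa-1)/2}|t-t^*|^{-\delta}dt$ is bounded uniformly in $t^*$. So the
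integration over $t_{n-1}$ leaves
$O(\Delta_{n-2}(u')^{\delta/2}R_{n-2}^{\kappa-\delta})$. The factor $R_{n-2}^{\kappa-\delta}$
makes the integrals over $t_1,\dotsc,t_{n-2}$ converge.
\end{proof}

\subsection{Singularities}\label{sing}
This subsection is needed only in section 5. Two smooth function germs are
\emph{equivalent} if they differ by a local diffeomorphism and an additive constant. They
are \emph{stably equivalent} if they become equivalent after adding nondegenerate
quadratic forms in new variables. The same words are used for families $g(s;\pi)$, the
diffeomorphism and the constant being allowed to depend on the parameter $\pi$.

The \emph{local algebra} of a germ is the quotient of the ring of smooth germs by the ideal
of its partial derivatives. The dimension of this algebra is the \emph{multiplicity}. A
family $g(s;\pi)$ is \emph{versal} at $(s_0,\pi_0)$ if $1$ and the derivatives
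$\partial g/\partial\pi_j$ span the local algebra of $g(\cdot\,;\pi_0)$ at $s_0$. Versality
is preserved by stable equivalence of families. If a family obtained from $g$ by a
substitution in the parameters is versal, then so is $g$.

A family $g(s;y)$ is a \emph{Morse family} if $(s,y)\mapsto\partial_sg$ is a submersion
along its zero set. It \emph{generates} the Lagrangian manifold
$\{(y,-\partial_yg)\mid\partial_sg=0\}$. We use the following standard facts
(\cite[\S\S 6, 8, 19]{AGV}).
\begin{itemize}
\item[(S1)] A germ of finite multiplicity is equivalent to each of its Taylor polynomials
of sufficiently high degree.
\item[(S2)] Let $g_\tau(s;\pi)$ be smooth in $(s,\pi,\tau)$, with $\tau\in\R^l$, and let
$g_0$ be versal at $(0,0)$. Then for small $\tau$ there is a point $(s_\tau,\pi_\tau)$,
tending to $(0,0)$, at which $g_\tau$ is versal and the germ of $g_\tau(\cdot\,;\pi_\tau)$
is equivalent to that of $g_0(\cdot\,;0)$.
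\item[(S3)] Two germs of Morse families which generate the same Lagrangian germ are
stably equivalent.
\end{itemize}

\section{Stationary points of the Jacquet integral}

\subsection{Jacobi matrices}
Let $J(p,y)$ be the symmetric tridiagonal matrix with diagonal $p\in\R^n$ and off-diagonal
$y\in\R^{n-1}$. For regular $\lambda$, let $\mathcal O_\lambda$ be the compact manifold of
real symmetric matrices with eigenvalues $\lambda_1,\dotsc,\lambda_n$. Put
\[
 L(u)=k(u)^{-1}\diag(\lambda)\,k(u)\in\mathcal O_\lambda .
\]
The next lemma is a matrix form of the description of the stationary points in \cite{BT}.

\begin{lem}\label{crit}
Let $\lambda$ be regular and $y\in(\R^+)^{n-1}$.
\begin{itemize}
\item[{\rm (i)}] The map $L$ is a diffeomorphism of $N$ onto an open subset of
$\mathcal O_\lambda$. This subset contains every matrix $J(p,y)$ that lies in
$\mathcal O_\lambda$.
\item[{\rm (ii)}] A point $u$ is critical for $F(\cdot\,;\lambda,y)$ if and only if
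$L(u)=J(p,y)$ for some $p$. In this case
\begin{equation}\label{xi}
 y_i\,\xi_i(u)=\sum_{l\le i}(\lambda_l-p_l)\qquad(1\le i\le n-1).
\end{equation}
\item[{\rm (iii)}] At such a point, $dL$ identifies the kernel of the Hessian with the space
of matrices $\diag(\delta)$ such that $\sum_i\delta_i\phi_i^2=0$ for every eigenvector
$\phi$ of $J(p,y)$. On this kernel $d\xi_i=-(\delta_1+\dotsb+\delta_i)/y_i$, and $d\xi$ is
injective.
\end{itemize}
\end{lem}

\begin{proof}
(i) An element of $\mathcal O_\lambda$ is $k^{-1}\diag(\lambda)k$ with $k\in O(n)$, and $k$ is
unique up to the signs of its rows. Consider the open set where all leading principal
minors of $k$ are nonzero. There is one choice of signs which makes them positive. The
Gauss decomposition $k=b^{-1}u$ then gives a smooth inverse of $L$. For $J(p,y)$, the rows
of $k$ are eigenvectors. So $k_{ji}=k_{j1}P_{i-1}(\lambda_j)$, where $k_{j1}\ne0$ and
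$P_{i-1}$ is a polynomial of degree exactly $i-1$. The leading minors are thus nonzero
multiples of Vandermonde determinants.

(ii) Regard $X\in{\rm Lie}(N)$ as a left invariant vector field. Decompose
$kXk^{-1}=Y_b+Y_k$ with $Y_b$ lower triangular and $Y_k$ skew-symmetric. From
$ue^{sX}=b\,e^{skXk^{-1}}k$ we get
\begin{equation}\label{XH}
 XH=\text{the diagonal of }kXk^{-1},\qquad Xk=Y_kk,\qquad X\xi_j=X_{j,j+1}.
\end{equation}
Hence $X\la\lambda,H\ra=\tr(LX)$. For the matrix units $X_{ij}$ $(i<j)$ this gives
\begin{equation}\label{XF}
 X_{ij}F=\begin{cases}L(u)_{ij}-y_i&\text{if } j=i+1,\\ L(u)_{ij}&\text{if } j>i+1,\end{cases}
\end{equation}
which proves the first claim. The matrix $uL(u)u^{-1}=b\diag(\lambda)b^{-1}$ has diagonal
$\lambda$, so that
\begin{equation}\label{diagid}
 \lambda_i=\sum_{\alpha\ge i\ge\beta}u_{i\alpha}L(u)_{\alpha\beta}(u^{-1})_{\beta i}
 \qquad\text{for all } u\in N.
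\end{equation}
At a critical point this reads $\lambda_i=p_i+y_i\xi_i-y_{i-1}\xi_{i-1}$, and (\ref{xi})
follows.

(iii) By (\ref{XF}), a tangent vector lies in the kernel if and only if its image under
$dL$ is diagonal. A symmetric matrix $D$ is tangent to $\mathcal O_\lambda$ if and only if
$kDk^{-1}$ has zero diagonal. This gives the first claim. Now differentiate (\ref{diagid})
along a vector of the kernel. The entries $L_{\alpha\beta}$ with $\alpha-\beta\ge2$ vanish
together with their derivatives, so $\delta_i+y_i\,d\xi_i-y_{i-1}\,d\xi_{i-1}=0$ for
$1\le i\le n$, where $y_0=y_n=0$. The remaining claims follow.
\end{proof}

\subsection{The reduced phase}\label{reduced}
Fix a regular $\lambda^0$, a point $y^0\in(\R^+)^{n-1}$ and a critical point $u_0$ of
$F(\cdot\,;\lambda^0,y^0)$. Let $E\subset\R^{n-1}$ be the image of the kernel of the Hessian
under $d\xi$. Let $\theta(u)$ be the orthogonal projection of $\xi(u)-\xi(u_0)$ to $E$.
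We complete $\theta$ to a system $(\theta,z)$ of coordinates on $N$, affine in the matrix
entries and centered at $u_0$.

By Lemma \ref{crit} (iii), $d\theta$ maps the kernel isomorphically onto $E$. So the
Hessian of $F$ in the variables $z$ is nondegenerate. Write
\[
 y=y^0+\eta+v,\qquad \eta\in E,\ v\in E^{\perp}.
\]
Then
\begin{equation}\label{linear}
 F(u;\lambda,y)=F(u;\lambda,y^0+v)-\la\eta,\theta\ra-\la\eta,\xi(u_0)\ra .
\end{equation}
For $(\theta,v,\lambda)$ near $(0,0,\lambda^0)$, the equation $\partial_zF=0$ has a unique
small solution $z(\theta,v,\lambda)$. We define the real analytic function
\[
 \Phi(\theta;v,\lambda)=F\bigl((\theta,z(\theta,v,\lambda));\lambda,y^0+v\bigr).
\]
The first and second derivatives of $\Phi(\cdot\,;0,\lambda^0)$ vanish at $0$. At a critical
point $u=(\theta,z)$ of $F(\cdot\,;\lambda,y)$ near $u_0$ we have $z=z(\theta,v,\lambda)$ and
\begin{equation}\label{generate}
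 \nabla_\theta\Phi=\eta,\qquad \nabla_v\Phi=-{\rm pr}_{E^\perp}\,\xi(u).
\end{equation}
By the Morse lemma with parameters, the family $F$ is stably equivalent to
$\Phi(\theta;v,\lambda)-\la\eta,\theta\ra$ in a neighborhood of $(u_0,\lambda^0,y^0)$.

\subsection{Localization}
Several critical points may lie over the same $y$, and their contributions may cancel.
Following an idea of \cite{BT}, we separate them by a short average in $y$. Fix a smooth
function $\gamma$ on $\R^{n-1}$ which is supported in the unit ball and equals $1$ near $0$.

\begin{prop}\label{local}
Let $\lambda^0$, $y^0$, $u_0$ be as above, and let $\psi\in C_c^\infty(N)$ be equal to $1$
near $u_0$. There is $r>0$ with the following property. For large $T$ let
\[
 \chi_T(\xi)=\int_{\R^{n-1}}\varphi_T(h)e^{-\ii\la h,\xi\ra}dh
\]
be a smooth function supported in $|\xi-\xi(u_0)|\le r$ such that
$\partial^\alpha\chi_T\ll_\alpha T^{|\alpha|/4}$ for all $\alpha$. Then for every $M$,
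uniformly in $|\mu-\lambda^0|+|y-y^0|\le r$, we have
\begin{align*}
 &\int_{\R^{n-1}}\varphi_T(h)\gamma(T^{-1/2}h)\,U_{T\mu}(Ty+h)\,dh\\
 &\qquad=\int_N\psi(u)\chi_T(\xi(u))\,e^{-\la\rho,H(u)\ra}e^{\ii TF(u;\mu,y)}du+O(T^{-M}).
\end{align*}
\end{prop}

\begin{proof}
Let $\widetilde\chi_T$ be the Fourier transform of $\varphi_T(h)\gamma(T^{-1/2}h)$. Replace
$U_{T\mu}$ by $U_{T\mu,\varepsilon}$, interchange the integrations, and let
$\varepsilon\to0$. By Lemma \ref{conv} and dominated convergence, the left hand side equals
\[
 \int_N\widetilde\chi_T(\xi(u))\,e^{-\la\rho,H(u)\ra}e^{\ii TF(u;\mu,y)}du .
\]
The function $\varphi_T$ and each of its derivatives are $O((1+T^{-1/4}|h|)^{-M})$ for all
$M$. Hence $\widetilde\chi_T-\chi_T\ll T^{-M}(1+|\xi|)^{-M}$ for all $M$. By Lemma
\ref{conv} we may replace $\widetilde\chi_T$ by $\chi_T$. It remains to estimate the part of
the integral with the factor $1-\psi$.

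Let $\Omega$ be an open neighborhood of $u_0$ on which $\psi=1$. We claim that for some
$r,c>0$,
\begin{equation}\label{nonstat}
 \sum_{i<j}(X_{ij}F(u;\mu,y))^2\ge c\qquad\text{if } u\notin\Omega,\ |\xi(u)-\xi(u_0)|\le r .
\end{equation}
By (\ref{XF}) the functions $X_{ij}F$ are Lipschitz in $(\mu,y)$ uniformly in $u$, so it is
enough to treat $(\mu,y)=(\lambda^0,y^0)$. If the claim fails, there are
$u_l\notin\Omega$ with $\xi(u_l)\to\xi(u_0)$ and $X_{ij}F(u_l)\to0$. By compactness we may
assume that $L(u_l)$ converges in $\mathcal O_{\lambda^0}$. The limit is some $J(p,y^0)$. By
Lemma \ref{crit}, $u_l$ converges to a critical point $u_\infty$, and
$\xi(u_\infty)=\xi(u_0)$. Now (\ref{xi}) and the trace determine $p$. Thus
$u_\infty=u_0$, a contradiction.

By (\ref{XH}), every iterated left invariant derivative of $H$ or $\xi$ of positive order
is a smooth function of $k(u)$, and is therefore bounded. We integrate by parts $l$ times
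with the operator
\[
 (\ii T)^{-1}\Bigl(\sum_{i<j}(X_{ij}F)^2\Bigr)^{-1}\sum_{i<j}(X_{ij}F)X_{ij},
\]
which fixes $e^{\ii TF}$. The new integrand is $O(T^{-3l/4}e^{-\la\rho,H\ra})$ and is
supported in $|\xi-\xi(u_0)|\le r$. It is integrable by Lemma \ref{conv}. There are no
boundary terms, because $\int_NXf\,du=0$ whenever $f$ and $Xf$ are integrable. This proves
the proposition.
\end{proof}

\section{Large values of class one Whittaker functions}

In this section we prove our main result.

\begin{thm}\label{main}
Let $n\ge3$ and $m=\lfloor (n-1)/2\rfloor$. Define $\lambda^0\in\R^n$ by
\[
 \lambda^0_j=2\cos\frac{(2j-1)\pi}{2n}\qquad(1\le j\le n).
\]
Let $T$ be sufficiently large, and let $\lambda\in\R^n$ satisfy $\sum_j\lambda_j=0$ and
$|\lambda-T\lambda^0|\le T^{1/2}$. Then there is $a\in A$, with coordinates
$y_j=T+O(T^{1/2})$, such that
\[
 |W_\lambda(a)|\gg T^{\,n(n-1)(n-2)/12+m/4}.
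\]
The implied constants depend only on $n$.
\end{thm}

For odd $n$ the gain over $c(n)$ is $(n-1)/8$. For $n=3$ we recover the exponent $3/4$ of
\cite{BT}. The proof consists of two steps. We first find a critical point whose reduced
phase has $m$ variables and vanishes to the fourth order. Then we apply Proposition
\ref{local} with a cutoff of width $T^{-1/4}$ in these variables, on which the reduced phase
does not oscillate.

\subsection{The first step --an even critical point of corank $m$--}
Consider
\[
 J_0=J((1,0,\dotsc,0,-1),\one)=
 \begin{pmatrix}
 1&1&&&\\ 1&0&1&&\\ &\ddots&\ddots&\ddots&\\ &&1&0&1\\ &&&1&-1
 \end{pmatrix}.
\]
Put $\vartheta_j=(2j-1)\pi/2n$. The sequence $\phi_i=\cos((i-\frac12)\vartheta_j)$ satisfies
\[
 \phi_{i-1}+\phi_{i+1}=\lambda_j^0\phi_i,\qquad \phi_0=\phi_1,\qquad \phi_{n+1}=-\phi_n .
\]
So it is an eigenvector of $J_0$ with eigenvalue $\lambda_j^0$. These vectors form the basis
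of the fourth discrete cosine transform (see \cite{Str}). By Lemma \ref{crit} there is a
unique critical point $u_0$ of $F(\cdot\,;\lambda^0,\one)$ with $L(u_0)=J_0$. We use the
notation of subsection \ref{reduced} with $y^0=\one$.

\begin{prop}\label{even}
We have $E=E^-$, which has dimension $m$, and
\[
 \Phi(\theta;0,\lambda^0)=\Phi(0;0,\lambda^0)+O(|\theta|^4).
\]
\end{prop}

\begin{proof}
We have $2\phi_i^2=1+\cos((2i-1)\vartheta_j)$. Since $2n\vartheta_j$ is an odd multiple of
$\pi$,
\[
 \cos((2i'-1)\vartheta_j)=-\cos((2i-1)\vartheta_j).
\]
By Lemma \ref{crit} (iii), $\diag(\delta)$ belongs to the kernel of the Hessian if and only
if
\[
 \sum_{i=1}^n\delta_i+\sum_{i\le n/2}(\delta_i-\delta_{i'})\cos((2i-1)\vartheta)=0
 \qquad\text{for }\vartheta=\vartheta_1,\dotsc,\vartheta_n .
\]
The left hand side is a polynomial in $\cos\vartheta$ of degree at most $n-1$, and the
$\cos\vartheta_j$ are distinct. So the condition means that $\delta_i=\delta_{i'}$ for all
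$i$ and $\sum_i\delta_i=0$. These $\delta$ form a space of dimension $m$, and their vectors
of partial sums lie in $E^-$. Hence $E=E^-$.

Since $\lambda^0_{j'}=-\lambda^0_j$, it follows from (\ref{sigma}) that
\[
 F(\sigma u;\lambda^0,\one)=F(u;\lambda^0,\one),\qquad L(\sigma u)=-wL(u)w^{-1}.
\]
The matrix $-wJ(p,y)w^{-1}$ has diagonal $(-p_{i'})_i$ and off-diagonal $(y_{n-i})_i$.
Thus $L(\sigma u_0)=J_0$, and $\sigma u_0=u_0$. Because $E=E^-$, we have
$\theta(\sigma u)=-\theta(u)$. Therefore $\sigma$ carries the unique critical point of $F$
near $u_0$ on the fiber over $\theta$ to that on the fiber over $-\theta$. This shows that
$\Phi(\cdot\,;0,\lambda^0)$ is even. Its Hessian vanishes at $0$, and our claim follows.
\end{proof}

\subsection{The second step --the lower bound--}
Put $\mu=\lambda/T$, so that $|\mu-\lambda^0|\le T^{-1/2}$. Put
\[
 \eta=\nabla_\theta\Phi(0;0,\mu)=O(T^{-1/2}),\qquad y=\one+\eta .
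\]
The second derivatives of $\Phi(\cdot\,;0,\mu)-\Phi(\cdot\,;0,\lambda^0)$ are $O(T^{-1/2})$.
By Proposition \ref{even},
\[
 R(\theta):=\Phi(\theta;0,\mu)-\Phi(0;0,\mu)-\la\eta,\theta\ra
 \ll T^{-1/2}|\theta|^2+|\theta|^4 .
\]
Hence there is $\delta>0$, depending only on $n$, such that
\begin{equation}\label{flat}
 T|R(\theta)|\le1\qquad\text{for }|\theta|\le\delta T^{-1/4}.
\end{equation}

Choose $\psi\ge0$ as in Proposition \ref{local}, with support so small that
$z(\theta,0,\mu)$ is the only solution of $\partial_zF=0$ on it. Let $r$ be given by that
proposition. Write $\xi-\xi(u_0)=\theta+\theta'$ with $\theta\in E$ and
$\theta'\in E^\perp$, and take
\[
 \chi_T(\xi)=\chi_1(T^{1/4}\theta)\,\chi_2(\theta').
\]
Here $\chi_1$ and $\chi_2$ are fixed nonnegative smooth functions, equal to $1$ at the
origin and supported in the balls of radii $\delta$ and $r/2$, respectively. The $L^1$-norm
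of the corresponding $\varphi_T$ does not depend on $T$. So Proposition \ref{local} gives
\begin{equation}\label{supI}
 \max_{|h|\le T^{1/2}}|U_\lambda(Ty+h)|\gg|I|+O(T^{-M}),
\end{equation}
where
\[
 I=\int_N\psi(u)\chi_T(\xi(u))\,e^{-\la\rho,H(u)\ra}e^{\ii TF(u;\mu,y)}du .
\]

We integrate first over the $d-m$ variables $z$. The factor $\chi_1(T^{1/4}\theta)$ does not
depend on $z$, and the rest of the amplitude does not depend on $T$. By (\ref{linear}) and
the method of stationary phase with parameters (\cite[Theorem 7.7.6]{Ho}),
\[
 |I|=T^{-(d-m)/2}\,\Bigl|\int_E\chi_1(T^{1/4}\theta)\bigl(B(\theta,\mu)+O(T^{-1})\bigr)
   e^{\ii TR(\theta)}d\theta\Bigr| ,
\]
where $B$ is continuous and positive near $(0,\lambda^0)$. By (\ref{flat}) the real part of
$e^{\ii TR(\theta)}$ is at least $1/2$ on the support of the integrand. Therefore
\[
 |I|\gg T^{-(d-m)/2}\,T^{-m/4}=T^{-d/2+m/4}.
\]
At a point where the maximum in (\ref{supI}) is attained, (\ref{arho}) gives
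$a^\rho\asymp T^{(n^3-n)/12}$. Since $(n^3-n)/12-d/2=c(n)$, Theorem \ref{main} follows from
(\ref{WU}). \qed

\section{Large values of cusp forms}

We consider Hecke--Maass cusp forms $f$ on $PGL_n(\Z)\backslash\mathcal X$, where
$\mathcal X=PGL_n(\R)/PO(n)$. The archimedean parameter of $f$ is written as
$\ii\lambda_f$, with $\lambda_f\in\C^n$ defined up to order.

\begin{thm}\label{cusp}
Let $n$, $m$ and $\lambda^0$ be as in Theorem \ref{main}. For every sufficiently large $T$
there is a Hecke--Maass cusp form $f$ with $\lambda_f\in\R^n$ and
$|\lambda_f-T\lambda^0|\le T^{1/2}$. Every such form satisfies
\[
 \|f\|_\infty\gg_{n,\varepsilon}T^{\,n(n-1)(n-2)/12+m/4-\varepsilon}\,\|f\|_2 .
\]
\end{thm}

\begin{proof}
The passage from $W_\lambda$ to $f$ is that of \cite{BT}. The first Fourier--Whittaker
coefficient of $f$ is $c_fW_{\lambda_f}$ for a constant $c_f$. It is an average of $f$ against
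a unitary character, so $\|f\|_\infty\ge|c_f|\,\|W_{\lambda_f}\|_\infty$. The
Rankin--Selberg method and Stade's formula \cite{St02} give
$\|f\|_2^2\asymp_n|c_f|^2L(1,f,{\rm Ad})$ (see \cite{BT}, \cite{BHM}), and
$L(1,f,{\rm Ad})\ll T^\varepsilon$ by \cite{Li}. The inequality now follows from Theorem
\ref{main}.

For the existence we use the method of Lindenstrauss and Venkatesh \cite{LV}. Fix a prime
$p$, and let $\alpha=(\alpha_j)$, with $\prod_j\alpha_j=1$, denote a Satake parameter at $p$.
Put
\[
 P(\lambda,\alpha)=\prod_{I,I',\pm}\Bigl(\prod_{j\in I'}\alpha_j
     -p^{\pm\ii\sum_{j\in I}\lambda_j}\Bigr),
\]
where $I$ and $I'$ run over the nonempty proper subsets of $\{1,\dotsc,n\}$. The noncuspidal
spectrum of level one is induced from unramified cuspidal representations of proper Levi
subgroups. The central character of each block is a power of the idele norm. Hence $P$
vanishes on the noncuspidal spectrum.

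Let $h$ be a Paley--Wiener function on $\{\sum_j\lambda_j=0\}$ which is nonnegative for real
$\lambda$ and has $h(0)>0$. The function
\[
 h_T(\lambda,\alpha)=P(\lambda,\alpha)P(-\lambda,\alpha^{-1})
   \sum_{s\in\mathfrak S_n}h(s\lambda-T\lambda^0)
\]
is the spherical transform of a smooth spherical function $\kappa_T$ on
$PGL_n(\R)\times PGL_n(\Q_p)$. Its support lies in a compact set independent of $T$. Choose
$g\in PGL_n(\R)$ whose image in $\mathcal X$ is fixed by no nontrivial element of the
countable group $\Gamma=PGL_n(\Z[1/p])$. The pre-trace formula reads
\begin{equation}\label{pretrace}
 \sum_fh_T(\lambda_f,\alpha_f)|f(g)|^2=\sum_{\beta\in\Gamma}\kappa_T(g^{-1}\beta g,\beta),
\end{equation}
where $f$ runs over an orthonormal basis of Hecke--Maass cusp forms.

Only a fixed finite set of $\beta$ contributes to the right hand side. We evaluate each
term by spherical inversion. The archimedean Plancherel density is
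$O((1+|\lambda|)^d)$, and it is $\asymp T^d$ near $T\lambda^0$. For real $\lambda$,
$P(\lambda,\cdot)$ is a nonzero Laurent polynomial, which depends continuously on the point
$(p^{\ii\lambda_j})_j$ of a compact torus. So its mean square for the $p$-adic Plancherel
measure is bounded below. Hence the term $\beta=1$ is $\gg T^d$. At a fixed point outside
$PO(n)$ the zonal spherical function is $O(|\lambda|^{-1/2})$ for real $\lambda$
(\cite[Theorem 2]{BlP}). Hence the other terms are $O(T^{d-1/2})$, and (\ref{pretrace}) is
$\gg T^d$.

On the left hand side, ${\rm Im}\,\lambda_f$ and $\alpha_f^{\pm1}$ are bounded, and
$\sum_{|\lambda_f|\le R}|f(g)|^2$ grows at most polynomially in $R$. Suppose that
$|{\rm Re}\,\lambda_f-T\lambda^0|>T^{1/2}$ for every $f$ and every ordering of $\lambda_f$. Then
the left hand side is $O(1)$ by the rapid decay of $h$, a contradiction. So some $f$ has
$|{\rm Re}\,\lambda_f-T\lambda^0|\le T^{1/2}$. The entries of $\lambda_f$ then have distinct real
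parts. By unitarity $\overline{\lambda_f}$ is a permutation of $\lambda_f$, and so
$\lambda_f$ is real.
\end{proof}

\section{Universality of the caustics}

In this section $f$ denotes a smooth real function germ, in any number of variables, with a
critical point of finite multiplicity.

\begin{thm}\label{univ}
For every sufficiently large even $n$ there is a nonempty open set of regular
$\lambda\in\R^n$ with the following property. For some $y\in(\R^+)^{n-1}$, the phase
$F(\cdot\,;\lambda,y)$ has a critical point at which its germ is stably equivalent to $f$.
At this point $F$, as a family with the parameter $y$, is versal.
\end{thm}

By Proposition \ref{local}, the oscillatory integral of this versal family is a short
average of the Whittaker function, normalized as $U_{T\lambda}$, up to $O(T^{-M})$.

The proof again has two steps. We first find a critical point whose reduced phase begins
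with a sum of cubes, and whose Hessian can be moved in many directions. We then realize $f$
by a polynomial of degree three, and obtain this polynomial as a scaling limit of the
reduced phase.

\subsection{The first step --a sum of cubes--}
Let $n=2m\ge4$. We now take
\[
 J_0=J((1,0,\dotsc,0,1),\one),\qquad \vartheta_j=(j-1)\pi/n,\qquad
 \lambda^0_j=2\cos\vartheta_j .
\]
The sequence $\phi_i=\cos((i-\frac12)\vartheta_j)$ satisfies $\phi_0=\phi_1$ and
$\phi_{n+1}=\phi_n$. So it is an eigenvector of $J_0$ with eigenvalue $\lambda^0_j$. Let $u_0$
be the critical point with $L(u_0)=J_0$. We keep $\lambda=\lambda^0$ fixed and write
$\Phi(\theta;v)$ for the reduced phase.

Let $q(\theta,v)$ be the quadratic term of the Taylor series of $\Phi(\cdot\,;v)$ at $\theta$.
It is a quadratic form on $E$, and $q(0,0)=0$. Let $\mathcal Q$ be the image of the
differential of $q$ at $(0,0)$. For $s\in\R^{n-1}$ put
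\[
 A_i(s)=\sum_{l=1}^{n-1-i}s_ls_{l+i}.
\]

\begin{prop}\label{cubes}
We have $E=E^+$. The cubic term of $\Phi(\theta;0)$ at $0$ is
\[
 \Phi_3(\theta)=-\frac16\sum_{i=1}^{n-1}\theta_i^3 .
\]
The space $\mathcal Q$ contains $\theta_i^2$ and $A_i(\theta)-A_{n-i}(\theta)$ for
$1\le i\le n-1$.
\end{prop}

\begin{proof}
This time $\cos((2i'-1)\vartheta_j)=\cos((2i-1)\vartheta_j)$. So the kernel of the Hessian is
defined by
\[
 \sum_{i\le m}(\delta_i+\delta_{i'})\bigl(1+\cos((2i-1)\vartheta_j)\bigr)=0\qquad(1\le j\le n).
\]
As in Proposition \ref{even} this means $\delta_{i'}=-\delta_i$, and we get $E=E^+$.

We next construct a family of critical points. For small $s\in\R^{n-1}$ put $s_0=-1$,
$s_n=1$ and
\[
 p_i=s_i-s_{i-1},\qquad y_i=(1-s_i^2)^{1/2}.
\]
Then $2-J(p,y)={}^tBB$, where $B:\R^n\to\R^{n-1}$ is given by
$(B\phi)_i=\sqrt{1-s_i}\,\phi_i-\sqrt{1+s_i}\,\phi_{i+1}$. Hence the eigenvalues of $J(p,y)$
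are $2$ and those of $2-B\,{}^tB$. The latter matrix is tridiagonal with zero diagonal. The
characteristic polynomials $D_l(x)$ of its leading blocks satisfy
\[
 D_{l+1}=xD_l-(1+s_l)(1-s_{l+1})D_{l-1},\qquad D_0=1,\ D_{-1}=0 .
\]
We convert this into the Szeg\H{o} recurrence, as in \cite{DG}. Put $x=\zeta+\zeta^{-1}$ and
$g_l(\zeta)=\zeta^{-l}(D_l-\zeta^{-1}(1+s_l)D_{l-1})$. A direct substitution gives $g_0=1$ and
\begin{align*}
 g_l(\zeta)&=g_{l-1}(\zeta)-s_l\,\zeta^{-2l}g_{l-1}(\zeta^{-1}),\\
 (\zeta-\zeta^{-1})D_l&=\zeta^{l+1}g_l(\zeta)-\zeta^{-l-1}g_l(\zeta^{-1}).
\end{align*}
By the first formula, $g_{n-1}=1+\sum_{i=1}^{n-1}\beta_i(s)\zeta^{-2i}$ with
\[
 \beta_i(s)=-s_i+A_i(s)+O(|s|^3).
\]
By the second,
\[
 (\zeta-\zeta^{-1})D_{n-1}=\zeta^n-\zeta^{-n}
   +\sum_{i=1}^{n-1}(\beta_i(s)-\beta_{n-i}(s))\zeta^{n-2i}.
\]
Therefore $J(p,y)\in\mathcal O_{\lambda^0}$ if and only if $\beta_i(s)=\beta_{n-i}(s)$ for all
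$i$. By the implicit function theorem the small solutions are $s=t+e(t)$, where $t\in E^+$
is arbitrary, $e(t)\in E^-$, and
\[
 e_i(t)=\tfrac12\bigl(A_i(t)-A_{n-i}(t)\bigr)+O(|t|^3).
\]

Let $u(t)$ be the corresponding critical point, and put $c_i=\xi_i(u_0)$. Since
$p_1+\dotsb+p_i=1+s_i$, formula (\ref{xi}) gives
\[
 \xi_i(u(t))=\frac{c_i-s_i}{y_i}=c_i-t_i-e_i(t)+\tfrac12c_it_i^2+O(|t|^3).
\]
Also $y_i=1-\frac12t_i^2+O(|t|^3)$, and $(t_i^2)_i\in E^+$. So along this family
\[
 \theta=-t+O(|t|^2),\qquad \eta_i=-\tfrac12t_i^2+O(|t|^3),\qquad v=O(|t|^3).
\]
Inserting this in (\ref{generate}), we find
\begin{align*}
 \nabla_\theta\Phi(\theta;0)&=-\tfrac12(\theta_i^2)_i+O(|\theta|^3),\\
 \nabla_v\Phi(\theta;0)&=\text{const}+\tfrac12\bigl(A_i(\theta)-A_{n-i}(\theta)\bigr)_i
   -\tfrac12{\rm pr}_{E^-}(c_i\theta_i^2)_i+O(|\theta|^3).
\end{align*}
The first formula determines $\Phi_3$. The derivatives of $q$ in $\theta$ are the directional
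derivatives of $\Phi_3$, and they span the $\theta_i^2$. The derivatives of $q$ in $v$ are
given by the quadratic terms in the second formula. Modulo the $\theta_i^2$ they span the
forms $A_i-A_{n-i}$.
\end{proof}

We use $\theta_1,\dotsc,\theta_m$ as coordinates on $E$.

\begin{lem}\label{sidon}
Let $S=\{4,4^2,\dotsc,4^\kappa\}$ and $n\ge8\cdot4^\kappa$. Let $E_S$ be the space of
$\theta\in E$ such that $\theta_i=0$ for $i\le m$, $i\notin S$. Then every quadratic form on
$E_S$ is the restriction of an element of $\mathcal Q$.
\end{lem}

\begin{proof}
The squares are in $\mathcal Q$. Let $a<b$ be in $S$, and put $i=b-a$. A vector
$\theta\in E_S$ is supported on $S\cup(n-S)$. The only pairs at distance $i$ in this set are
$(a,b)$ and $(n-b,n-a)$. A pair at distance $n-i$ would give $a_1,b_1\in S$ with
$a_1+b_1=b-a$, which is impossible modulo $3$. Hence $A_i-A_{n-i}=2\theta_a\theta_b$ on
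$E_S$.
\end{proof}

\subsection{The second step --a scaling limit--}

\begin{lem}\label{model}
There are a cubic form $C$ and a quadratic form $Q$ on some $\R^e$ such that the germ of
$C+Q$ at $0$ is stably equivalent to $f$, and the family $C+Q+\pi$, where $\pi$ runs over the
linear forms, is versal at $(0,0)$.
\end{lem}

\begin{proof}
For a vector of coefficients $c$ put $f_c(x)=\sum_{1\le|\alpha|\le D}c_\alpha x^\alpha$. If $D$
is large, then by (S1) we may assume $f=f_{c^0}$ for some $c^0$, and the family $f_c$ is
versal at $(0,c^0)$.

Let ${\bf e}_i$ be the standard basis vectors and write $x_{{\bf e}_i}=x_i$. For each
$\alpha$ with $2\le|\alpha|\le D$ introduce new variables $x_\alpha$ and $t_\alpha$. Choose
$i$ with $\alpha_i>0$, and put $x'_\alpha=x_\alpha-x_ix_{\alpha-{\bf e}_i}$. The polynomial
\[
 \widetilde f_c=\sum_{1\le|\alpha|\le D}c_\alpha x_\alpha+\sum_{2\le|\alpha|\le D}t_\alpha x'_\alpha
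\]
has degree three, and $c$ enters only in its linear part. The passage from $x_\alpha$ to
$x'_\alpha$ is a triangular change of coordinates, and $x_\alpha=x^\alpha$ when all
$x'_\beta$ vanish. Hence $\sum c_\alpha x_\alpha=f_c(x)+\sum x'_\alpha r_\alpha(x,x',c)$ for
some polynomials $r_\alpha$. With $t'_\alpha=t_\alpha+r_\alpha$ we obtain
\[
 \widetilde f_c=f_c(x)+\sum_\alpha t'_\alpha x'_\alpha .
\]
So the family $\widetilde f_c$ is stably equivalent to $f_c$. It remains to translate the
critical point $x=x'=t'=0$ of $\widetilde f_{c^0}$ to the origin and to drop the constant
term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Cubes of linear forms span the cubic forms, so we can write $C=\sum_{j=1}^\kappa\ell_j^3$
with real linear forms $\ell_j$. After adding pairs $\ell^3+(-\ell)^3$, we may assume that
the $\ell_j$ span the dual of $\R^e$. Let $n\ge8\cdot4^\kappa$ be even. On $E_S$ we have
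$\Phi_3=-\frac13\sum_{a\in S}\theta_a^3$. Thus the equations
$\theta_{4^j}=-3^{1/3}\ell_j(s)$ define an injective linear map $\iota:\R^e\to E_S$ with
$\Phi_3(\iota s)=C(s)$.

Decompose
\[
 E=\iota(\R^e)\oplus E'\oplus E'',\qquad E_S=\iota(\R^e)\oplus E',
\]
where $E''$ is defined by $\theta_a=0$ for $a\in S$. The form
$Q_0=\sum_{i\le m,\,i\notin S}\theta_i^2$ lies in $\mathcal Q$. Its radical is $E_S$, and it is
positive definite on $E''$. By Lemma \ref{sidon} there are $Q_1,Q_2\in\mathcal Q$ with
\[
 Q_1(\iota s+s')=|s'|^2\quad(s'\in E'),\qquad Q_2(\iota s)=Q(s).
\]
Choose $\omega_j\in E\oplus E^\perp$ with $dq(\omega_j)=Q_j$, and put
$(\theta_\tau,v_\tau)=\tau^8\omega_0+\tau^{12}\omega_1+\tau^{14}\omega_2$. Then
\begin{equation}\label{qtau}
 q(\theta_\tau,v_\tau)=\tau^8Q_0+\tau^{12}Q_1+\tau^{14}Q_2+O(\tau^{16}).
\end{equation}

For a linear form $\pi$ on $\R^e$, define $\widehat\pi\in E$ by
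$\la\widehat\pi,\iota s+s'+s''\ra=\pi(s)$, where $s'\in E'$ and $s''\in E''$. Put
\[
 \eta=\nabla_\theta\Phi(\theta_\tau;v_\tau)-\tau^{28}\widehat\pi,\qquad
 \vartheta=\tau^{14}\iota s+\tau^{15}s'+\tau^{17}s'',
\]
and
\[
 g_\tau(s,s',s'';\pi)=\tau^{-42}\bigl\{\Phi(\theta_\tau+\vartheta;v_\tau)
   -\Phi(\theta_\tau;v_\tau)-\la\eta,\vartheta\ra\bigr\}.
\]
The expression in braces is analytic in all the variables. We expand it in $\vartheta$. The
linear term is $\tau^{42}\pi(s)$. By (\ref{qtau}) the quadratic term is
\[
 \tau^{42}\bigl(Q_0(s'')+|s'|^2+Q(s)\bigr)+O(\tau^{43}).
\]
The higher terms give $\tau^{42}C(s)+O(\tau^{43})$. So $g_\tau$ is analytic also at $\tau=0$,
and
\[
 g_0=C(s)+Q(s)+\pi(s)+|s'|^2+Q_0(s'').
\]

By Lemma \ref{model} and (S2), for small $\tau>0$ the family $g_\tau$ is versal at a point
where its germ is stably equivalent to $f$. Fix such a $\tau$ and put $c=\tau^{-42}$. Up to
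an additive function of $\pi$, the family $g_\tau$ is obtained from
$c(\Phi(\theta;v)-\la\eta,\theta\ra)$ by an invertible affine change of $\theta$ and a
substitution in the parameters $(\eta,v)$. By subsection \ref{reduced}, the same conclusion
therefore holds for the family
\[
 cF(u;\lambda^0,y)=F(u;c\lambda^0,cy)
\]
with the parameter $y$, at a point near $(u_0,\one)$. This proves the assertion for
$\lambda=c\lambda^0$. By (S2) it holds for all $\lambda$ near $c\lambda^0$.
\end{proof}

\begin{rem}
By Lemma \ref{crit} (i) and (\ref{XF}), the local algebra of $F$ at a critical point is the
local algebra of the system of equations $\det(x-J(p,y))=\prod_j(x-\lambda_j)$ in the
unknown $p$. By \cite{GK} these are the relations of the equivariant quantum cohomology of
the variety of complete flags in $\C^n$, with quantum parameters $-y_i^2$. So the local
algebra of every $f$ is a direct factor of a specialization of that ring.
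\end{rem}

\subsection{Orthogonal groups of odd degree}
We realize $SO_{2n+1}(\R)$ as the fixed group of $\sigma$ in $SL_{2n+1}(\R)$. The group $N'$
of fixed points in $N$ is a maximal unipotent subgroup, and $u=b(u)k(u)$ restricts to an
Iwasawa decomposition. So the phase of the Jacquet integral on $SO_{2n+1}(\R)$ is
\[
 F'(u;\lambda,y)=\sum_{j=1}^n\lambda_jH_j(u)-\sum_{j=1}^ny_j\xi_j(u),\qquad u\in N'.
\]
By (\ref{sigma}), $2F'$ is the restriction to $N'$ of $F(u;\widetilde\lambda,\widetilde y)$,
where
\[
 \widetilde\lambda=(\lambda_1,\dotsc,\lambda_n,0,-\lambda_n,\dotsc,-\lambda_1),\qquad
 \widetilde y=(y_1,\dotsc,y_n,y_n,\dotsc,y_1).
\]

\begin{thm}\label{univSO}
For every sufficiently large even $n$ there is a nonempty open set of $\lambda\in\R^n$, with
$\widetilde\lambda$ regular, for which the following holds. For some $y\in(\R^+)^n$, the phase
$F'(\cdot\,;\lambda,y)$ has a critical point at which its germ is stably equivalent to $f$.
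At this point $F'$, as a family with the parameter $y$, is versal.
\end{thm}

\begin{proof}
By subsection \ref{reduced}, $F$ is a Morse family with the parameter $y$ in every rank. The
function $F(u;\widetilde\lambda,\widetilde y)$ is $\sigma$-invariant. So the critical points of
$F'$ are the $\sigma$-fixed critical points of $F$. An equivariant surjection remains
surjective on the invariants of an involution, so $F'$ is also a Morse family.

Take $\lambda$, $y^*$ and a critical point $u^*$ on $SL_n(\R)$ as in Theorem \ref{univ}. By
adding a constant we may assume that all $\lambda_j$ are positive. Let
$L(u^*)=J(p^*,y^*)$. For $p\in\R^n$, $y\in\R^{n-1}$ and $\tau\in\R$ put
\[
 \widetilde J=J\bigl((p_1,\dotsc,p_n,0,-p_n,\dotsc,-p_1),
   (y_1,\dotsc,y_{n-1},\tau,\tau,y_{n-1},\dotsc,y_1)\bigr).
\]
These are the symmetric tridiagonal matrices with $-w\widetilde Jw^{-1}=\widetilde J$. In
particular their spectra are symmetric about $0$. Let $Z$ be the set of $(p,y,\tau)$ near
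$(p^*,y^*,0)$ such that $\widetilde J\in\mathcal O_{\widetilde\lambda}$.

At $\tau=0$ the positive eigenvalues of $\widetilde J$ are those of $J(p,y)$, and they are
simple. The map which sends $(p,y)$ to the eigenvalues of $J(p,y)$ is a submersion, since the
eigenvalues and the first components of the unit eigenvectors form a system of coordinates
(\cite{Mo}). Hence $Z$ is a manifold of dimension $n$ on which $\tau$ is a submersion. Let
$Z_\tau$ be its fibers.

Define $\xi_1,\dotsc,\xi_{n-1}$ on $Z$ by (\ref{xi}). The map $(y,\xi)$ is an embedding on
$Z_0$, because (\ref{xi}) and the trace recover $p$. After shrinking $Z$, it is an embedding
on each $Z_\tau$. Let $\Lambda_\tau$ be the image. It depends smoothly on $\tau$, and
$\Lambda_{-\tau}=\Lambda_\tau$. By Lemma \ref{crit}, $\Lambda_0$ is the Lagrangian manifold
generated by $F$ near $u^*$.

The same lemma for $SL_{2n+1}(\R)$ identifies $Z\cap\{\tau>0\}$ with an open part of the
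critical manifold of $F'$, where $y_n=\tau$. Since $\tau$ is a submersion there, $F'$ remains
a Morse family when $y_n=\tau$ is fixed, and this family generates $\Lambda_\tau$.

Near the point corresponding to $u^*$, the manifold $\Lambda_0$ is a graph over
$(\xi_i)_{i\in I}$ and $(y_j)_{j\notin I}$ for some subset $I$. The same is then true of
$\Lambda_\tau$ for small $\tau$. So $\Lambda_\tau$ is generated by a Morse family
\[
 g_\tau\bigl((\xi_i)_{i\in I};y\bigr)
  =S_\tau\bigl((\xi_i)_{i\in I},(y_j)_{j\notin I}\bigr)-\sum_{i\in I}y_i\xi_i ,
\]
with $S_\tau$ smooth in $\tau$. By (S3), $g_0$ is stably equivalent to $F$. So $g_0$ is versal
at a point where its germ is stably equivalent to $f$. By (S2) the same holds for $g_\tau$
when $\tau>0$ is small, and by (S3) it holds for $F'$ with $y_n=\tau$. The openness in
$\lambda$ follows from (S2).
\end{proof}

\end{document}
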